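# Rotating charged black holes in conformal Killing gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact rotating black holes in conformal Killing gravity. The third-order field equations are integrated completely for Carter's separable metric with four arbitrary functions, coupled to an aligned electromagnetic field with Lagrangian $\mathcal L(F)$. The rotating solutions form an explicit eight-parameter family, in which the electrodynamics must be linear. Besides mass, NUT charge, spin, two electromagnetic charges and a cosmological constant, the family carries two constants absent from general relativity. The static limit of the equations allows any $\mathcal L(F)$ and reproduces the known charged black holes of the theory. One branch contains rotating black holes, vacuum ones included, that we prove to be geodesically complete and globally hyperbolic. It also contains rotating traversable wormholes. Null geodesics separate throughout the family, and we obtain the critical curve of the shadow in closed form.

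## I. Introduction

General relativity (GR) accounts for the observed gravitational waves and black hole images, but it does not explain the cosmological constant and it predicts singularities. Conformal Killing gravity (CKG), proposed by Harada [1], is a third-order extension in which the cosmological constant is a constant of integration. Mantica and Molinari [2] rewrote it as Einstein's equations with a conformal Killing tensor as an additional source. Barnes [3] observed that every solution outside GR therefore has a nontrivial Killing tensor.

The static, spherically symmetric sector is well understood. Barnes [3,4] and Clément and Nouicer [5] found the general solution with a Maxwell source. It has two new constants, called $\lambda$ and $\kappa$ below, and includes singularity-free black holes and wormholes. Nonlinear electrodynamics (NED) was introduced in [6,7], and the static magnetic problem was reduced to a linear differential equation in [8]. Our starting point is the paper of Junior et al. [7], which presents three static, singular, magnetically charged black holes and compares their shadows with that of Sgr A*.

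Recent studies of quasinormal modes and thermodynamics also use static backgrounds [9]. Stationary solutions are known in three dimensions [10]. In four dimensions we know of no rotating black hole in the CKG literature other than those inherited from GR.

In this work we obtain three results.

1. We find all solutions of CKG coupled to $\mathcal L(F)$ in Carter's separable class [11], with an aligned field and an equator (Theorem 1). They include a Kerr–Newman–de Sitter black hole carrying both $\lambda$ and $\kappa$.
2. We prove that CKG has rotating black holes that are geodesically complete and globally hyperbolic, even in vacuum (Theorem 2).
3. We derive the shadows of these solutions exactly.

Parts of the family have predecessors in other settings. For $\lambda=0$ the line elements are those of Wahlquist [12] and of the current-free Wahlquist–Newman solution of Mars [13], which in GR require a perfect fluid. Here they need no fluid. The vacuum metrics with $\kappa=0$ are Lorentzian counterparts of Riemannian metrics with conformal Killing Ricci tensor studied in [14]. The step that forces linear electrodynamics parallels a slow-rotation theorem in GR [15]. What we add is the two-constant family, its role and exhaustiveness in CKG, and the global theorem.

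Section II integrates the field equations. Section III analyzes three black hole models, Sec. IV treats the shadow, and Sec. V concludes. The curvature is computed in the Appendix.

## II. CKG coupled to nonlinear electrodynamics

### A. Field equations

We use signature $(-+++)$, set $G=c=1$, and absorb $8\pi$ into $T_{\mu\nu}$. Harada's equations are

$$
\nabla_{(\alpha}S_{\mu\nu)}=0,\qquad S_{\mu\nu}=R_{\mu\nu}-\tfrac13Rg_{\mu\nu}-T_{\mu\nu}+\tfrac16Tg_{\mu\nu}. \tag{1}
$$

Equivalently, $\mathcal S=S^{\mu\nu}p_\mu p_\nu$ is constant along every geodesic. With $F=\frac14F_{\mu\nu}F^{\mu\nu}$, the matter sector is

$$
T_{\mu\nu}=2\left(\mathcal L_FF_{\mu\alpha}F_\nu{}^\alpha-\mathcal Lg_{\mu\nu}\right),\qquad d\mathbf F=0,\qquad d(\mathcal L_F\,{*\mathbf F})=0. \tag{2}
$$

We take $\mathcal L$ smooth, with $\mathcal L_F>0$ on the solution.

Carter's metric is

$$
ds^2=-\frac Q\Sigma(\eta^0)^2+\frac P\Sigma(\eta^3)^2+\Sigma\left(\frac{dx^2}Q+\frac{dy^2}P\right), \tag{3}
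$$

where

$$
\eta^0=d\tau-v\,d\sigma,\qquad \eta^3=d\tau+u\,d\sigma,\qquad \Sigma=u+v .
$$

The functions $u(x)$, $Q(x)$, $v(y)$, $P(y)$ are smooth and arbitrary on a coordinate rectangle where $\Sigma,P,Q>0$. We assume that $u$ and $v$ are nonconstant and that there is an *equator*, meaning a point, taken as $y=0$, where $v'=0$. Kerr–Newman has $u=x^2$ and $v=y^2$.

The field is *aligned* if

$$
\mathbf F=E(x,y)\,dx\wedge\eta^0+B(x,y)\,dy\wedge\eta^3. \tag{4}
$$

Then $F=(B^2-E^2)/2$, and in the orthonormal frame of (3)

$$
T^a{}_b={\rm diag}(-\rho,-\rho,p_\perp,p_\perp),\qquad \rho=2(\mathcal L+\mathcal L_FE^2),\qquad p_\perp=2(\mathcal L_FB^2-\mathcal L). \tag{5}
$$

Define

$$
\mathcal H_1=Qp_x^2-\frac{(up_\tau-p_\sigma)^2}Q,\qquad \mathcal H_2=Pp_y^2+\frac{(vp_\tau+p_\sigma)^2}P. \tag{6}
$$

The Hamilton–Jacobi equation separates [11]. Geodesics conserve $p_\tau$, $p_\sigma$, the norm $\mathcal H=(\mathcal H_1+\mathcal H_2)/\Sigma$, and Carter's constant

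$$
\mathcal K=u\mathcal H-\mathcal H_1=\mathcal H_2-v\mathcal H. \tag{7}
$$

Put $\alpha=u'/\Sigma$ and $\beta=v'/\Sigma$. The Appendix shows that

$$
R^{\mu\nu}p_\mu p_\nu=\frac{\mathcal R_1\mathcal H_1+\mathcal R_2\mathcal H_2}\Sigma+\mathcal C,\qquad
\mathcal C=-\frac{2p_\tau}\Sigma\left[(\mu_1u+\mu_2v)p_\tau+(\mu_2-\mu_1)p_\sigma\right], \tag{8}
$$

where

$$
\mu_1=\frac{u''}{2\Sigma}-\frac{\alpha^2+\beta^2}4,\qquad \mu_2=-\frac{v''}{2\Sigma}+\frac{\alpha^2+\beta^2}4, \tag{9}
$$

$$
-2\Sigma\mathcal R_1=Q''-\alpha Q'+\beta P'+\frac{u''}\Sigma Q+\left(\frac{v''}\Sigma-\alpha^2-\beta^2\right)P. \tag{10}
$$

The function $\mathcal R_2$ follows from $\mathcal R_1$ by exchanging $(x,u,Q,\alpha)\leftrightarrow(y,v,P,\beta)$.

### B. Reduction of the gravitational equations

We make no assumption about the form of the Killing tensor. By (5), (7) and (8),

$$
\mathcal S=B_1(x,y)\,\mathcal H+B_2(x,y)\,\mathcal K+\mathcal C,\qquad S^x{}_x=B_1-B_2v,\qquad S^y{}_y=B_1+B_2u. \tag{11}
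$$

Along a geodesic,

$$
\Sigma\dot{\mathcal S}=Qp_x\left(\mathcal H\,\partial_xB_1+\mathcal K\,\partial_xB_2+\partial_x\mathcal C\right)+Pp_y\left(\mathcal H\,\partial_yB_1+\mathcal K\,\partial_yB_2+\partial_y\mathcal C\right).
$$

Both brackets are even in $p_x$ and in $p_y$, so each must vanish. The $(p_x^2,p_y^2)$ parts of $\mathcal H$ and $\mathcal K$ are linearly independent, and $\mathcal C$ has no such part. Hence **Eq. (1) holds if and only if $B_1$, $B_2$ and the two coefficients of $\mathcal C$ are constant.**

The conditions on $\mathcal C$ say that $\mu_1=\kappa-\tilde\kappa v$ and $\mu_2=\kappa+\tilde\kappa u$, with $\kappa$ and $\tilde\kappa$ constant. By (9), their sum separates and their difference gives one more relation:

$$
u''-4\kappa u-2\tilde\kappa u^2=v''+4\kappa v-2\tilde\kappa v^2=2c,\qquad
u'^2+v'^2=\Sigma(u''+v'')+2\tilde\kappa\Sigma^3, \tag{12}
$$

where $c$ is a constant. Apply $\partial_x\partial_y$ to the last equation and use the first two. The result is $16\tilde\kappa\Sigma u'v'=0$, so $\tilde\kappa=0$.

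The form (3) is preserved by the shift $(u,v,\tau)\to(u-s,\,v+s,\,\tau+s\sigma)$. It is also preserved by the scaling $(x,y)\to s(x,y)$, $(Q,P)\to s^2(Q,P)$, $(\tau,\sigma)\to(\tau,\sigma)/s$. We use the shift to set $v(0)=0$. Then $c\ne0$, since otherwise $v\equiv0$, and the scaling sets $c=\epsilon=\pm1$. Equations (12) become

$$
u'^2=4u(\epsilon+\kappa u),\qquad v'^2=4v(\epsilon-\kappa v). \tag{13}
$$

Positivity of $\Sigma$ at the equator gives $u>0$. Up to a translation of $x$, two branches remain:

$$
\begin{aligned}
\epsilon=+1:&\quad u=\kappa^{-1}\sinh^2(\sqrt\kappa\,x),&& v=\kappa^{-1}\sin^2(\sqrt\kappa\,y),&&\kappa\in\mathbb R,\\
\epsilon=-1:&\quad u=\kappa^{-1}\cosh^2(\sqrt\kappa\,x),&& v=-\kappa^{-1}\sin^2(\sqrt\kappa\,y),&&\kappa>0.
\end{aligned} \tag{14}
$$

At $\kappa=0$ the first line means $u=x^2$, $v=y^2$. Conversely, (14) gives $\mu_1=\mu_2=\kappa$, so that $\mathcal C=-2\kappa p_\tau^2$.

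Now write $B_1=-\Lambda/3$ and $B_2=-\lambda$. Since $R=2\mathcal R_1+2\mathcal R_2-2\kappa g_{\tau\tau}$, with $g_{\tau\tau}=(P-Q)/\Sigma$, Eq. (1) gives

$$
2S^x{}_x+S^y{}_y=-\mathcal R_2+2\kappa g_{\tau\tau}+\rho,\qquad S^x{}_x+2S^y{}_y=-\mathcal R_1+2\kappa g_{\tau\tau}-p_\perp .
$$

Insert (10) and (11), and use $u'^2+v'^2=\Sigma(u''+v'')$ and $u''-v''=4\kappa\Sigma$. With

$$
D_1Q=u'Q'-u''Q,\qquad D_2P=v'P'-v''P,
$$

the two remaining equations are

$$
\begin{aligned}
\Sigma(P''+4\kappa P)+D_1Q-D_2P&=-2\Sigma^2\left[\rho+\Lambda+\lambda(u-2v)\right],\\
\Sigma(Q''-4\kappa Q)-D_1Q+D_2P&=-2\Sigma^2\left[-p_\perp+\Lambda+\lambda(2u-v)\right].
\end{aligned} \tag{15}
$$

For any source with the diagonal form in (5), Harada's equations are thus equivalent to (14) and the linear system (15).

### C. The electromagnetic field

Duality acts on (4) as $(E,B)\to\pm(-B,E)$. With $\nu=\ln\mathcal L_F$, and subscripts $x,y$ denoting partial derivatives, the field equations in (2) read

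$$
E_y=B_x=-\beta E-\alpha B,\qquad E_x=\beta B-\alpha E-\nu_xE,\qquad B_y=\alpha E-\beta B-\nu_yB. \tag{16}
$$

For given $\nu$ this system is linear and homogeneous, and it fixes all first derivatives. So $E^2+B^2$ vanishes either everywhere or nowhere. Suppose it vanishes nowhere.

Let $\mathcal F=E+iB$ and $\omega=\alpha+i\beta$. The relations $\mu_1=\mu_2=\kappa$ are equivalent to

$$
\omega_x=i\omega_y=2\kappa-\tfrac12\omega^2 ,
$$

and (16) becomes

$$
\mathcal F_x=-\omega\mathcal F-\nu_xE,\qquad \mathcal F_y=i\omega\mathcal F-i\nu_yB .
$$

In $\mathcal F_{xy}=\mathcal F_{yx}$ the terms without $\nu$ cancel. The real and imaginary parts of what remains are

$$
E\,\nu_{xy}=B(\alpha\nu_x-\beta\nu_y),\qquad B\,\nu_{xy}=-E(\alpha\nu_x-\beta\nu_y). \tag{17}
$$

Therefore $\nu_{xy}=0$ and $u'\nu_x=v'\nu_y$. The two sides of the last equation depend on different variables, so they equal a constant. This constant is zero at the equator, and hence $\mathcal L_F$ is constant on the solution.

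We normalize the field so that $\mathcal L_F=1$ and absorb the constant $\mathcal L-F$ into $\Lambda$. The general solution of (16) is then

$$
E+iB=\tfrac14(q_e+iq_m)(\omega^2-4\kappa),\qquad \rho=p_\perp=\frac{q^2}{\Sigma^2},\qquad q^2=q_e^2+q_m^2. \tag{18}
$$

To obtain $\rho$, note that $\Sigma|\mathcal F|$ is constant by (16), and that $\omega^2-4\kappa=4\epsilon/u$ at the equator. Since $\mathcal F$ is a nonconstant antiholomorphic function of $x+iy$, the invariant $F=-\frac12{\rm Re}\,\mathcal F^2$ ranges over an interval. On that interval $\mathcal L$ must be affine.

### D. General solution

With (18), the sum of Eqs. (15) separates with a constant $k$:

$$
Q''-4\kappa Q=2k-4\Lambda u-6\lambda u^2,\qquad P''+4\kappa P=-2k-4\Lambda v+6\lambda v^2 .
$$

The first of Eqs. (15) then becomes

$$
D_1Q-D_2P=-2q^2+2k(u+v)-2\Lambda(u^2-v^2)-2\lambda(u^3+v^3).
$$

This separates again, with a constant $k_0$:

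$$
D_1Q=-2q^2-2\Pi(u),\qquad D_2P=-2\Pi(-v),\qquad \Pi(s)=k_0-ks+\Lambda s^2+\lambda s^3. \tag{19}
$$

Conversely, (19) implies both second-order equations, because $(D_1Q)'=u'(Q''-4\kappa Q)$ and $(D_2P)'=v'(P''+4\kappa P)$.

By (13), the operator $D_1$ maps the functions $1,\ u,\ u^2,\ xu'$ to

$$
-4\kappa u-2\epsilon,\qquad 2\epsilon u,\qquad 4\kappa u^3+6\epsilon u^2,\qquad 4\kappa u^2+4\epsilon u,
$$

and its kernel is spanned by $u'$. Likewise $D_2$ maps $1,\ -v,\ v^2,\ -yv'$ to the same polynomials evaluated at $-v$, and its kernel is spanned by $v'$. This solves (19):

$$
\boxed{\begin{aligned}
Q&=b_0+b_1u-Mu'+q^2(\epsilon+2\kappa u)-\Lambda Q_\Lambda-\lambda Q_\lambda,\\
P&=b_0-b_1v+Nv'-\Lambda P_\Lambda-\lambda P_\lambda,
\end{aligned}} \tag{20}
$$

where $b_0,b_1,M,N$ are constants and

$$
Q_\Lambda=\frac{xu'-2u}{2\kappa},\quad Q_\lambda=\frac{u^2-3\epsilon Q_\Lambda}{2\kappa},\quad
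P_\Lambda=\frac{2v-yv'}{2\kappa},\quad P_\lambda=\frac{v^2-3\epsilon P_\Lambda}{2\kappa}. \tag{21}
$$

At $\kappa=0$ these are replaced by their limits $x^4/3$, $x^6/5$, $y^4/3$ and $-y^6/5$, which satisfy the same equations. We have proved the following.

**Theorem 1.** *Let the metric (3) have nonconstant $u,v$ and an equator, let the field be aligned, and let $\mathcal L_F>0$. Up to the normalizations above, the solutions of (1) and (2) are exactly those given by (14), (18) and (20). If the field is nonzero, $\mathcal L$ is Maxwell's Lagrangian, up to an additive constant, on the range of $F$.*

The solution has nine constants. One is removed by the scaling under which $(x,y)$, $(u,v)$, $(Q,P)$, $\tau$, $\sigma$ have weights $1,2,4,-1,-3$. The Killing tensor and Ricci scalar are

$$
\mathcal S=-\frac\Lambda3\mathcal H-\lambda\mathcal K-2\kappa p_\tau^2,\qquad R=4\Lambda+6\lambda(u-v)+6\kappa\frac{P-Q}\Sigma. \tag{22}
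$$

Thus the Einstein–Maxwell equations with a cosmological constant hold only if $\lambda=\kappa=0$.

The three Lagrangians of [7] are not affine on any interval, so they have no charged rotating solution in this class. Lagrangians that also depend on $F_{\mu\nu}{*F}^{\mu\nu}$ can have one. Their aligned field equations do not involve $P$ or $Q$, and (15) is linear. Hence any aligned Einstein–NED solution with $u=x^2$ and $v=y^2$, such as those of [16], becomes a CKG solution under $Q\to Q-\lambda x^6/5$, $P\to P+\lambda y^6/5$.

## III. Black hole solutions

### A. Regular axis and static limit

Set $N=0$ and choose a spin parameter $a$ with $\kappa a^2<1$. Introduce

$$
z=\frac{\sin(\sqrt\kappa\,y)}{\sqrt\kappa}=a\cos\theta,\qquad \tau=t-\epsilon a\psi,\qquad \sigma=-\frac\psi a,\qquad w=u+\epsilon a^2 .
$$

The function $f(z)=(\Lambda P_\Lambda+\lambda P_\lambda)/z^2$ is even and analytic, and it vanishes at $z=0$. Choosing $b_0=a^2$ and $b_1=\epsilon[1-f(a)]$ gives $P=a^2\sin^2\theta\,\Delta_\theta$ and

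$$
ds^2=-\frac Q\Sigma\left(dt-\epsilon a\sin^2\theta\,d\psi\right)^2+\frac\Sigma Qdx^2+\frac{\Sigma\,d\theta^2}{(1-\kappa a^2\cos^2\theta)\Delta_\theta}+\frac{\Delta_\theta\sin^2\theta}\Sigma\left(a\,dt-w\,d\psi\right)^2, \tag{23}
$$

$$
\Sigma=u+\epsilon a^2\cos^2\theta,\qquad \Delta_\theta=1+z^2\,\frac{f(a)-f(z)}{a^2-z^2}. \tag{24}
$$

We require $\Delta_\theta>0$, which holds for small $a$ and whenever $\Lambda=\lambda=0$. The metric is analytic at both poles if $\Xi\psi$ has period $2\pi$, where $\Xi=\Delta_\theta|_{\theta=0}\sqrt{1-\kappa a^2}$. The quadratic forms (6) become

$$
\mathcal H_1=Qp_x^2-\frac{(wp_t+ap_\psi)^2}Q,\qquad
\mathcal H_2=(1-\kappa a^2\cos^2\theta)\Delta_\theta\,p_\theta^2+\frac{(p_\psi+\epsilon a\sin^2\theta\,p_t)^2}{\Delta_\theta\sin^2\theta}.
$$

For any $Q$, the metric (23) and the tensor $\mathcal S$ in (22) are smooth at $a=0$. Equations (15) therefore remain sufficient in that limit, where $P,v,D_2P\to0$ and $P''\to-2$. The first equation becomes

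$$
D_1Q=2u-2u^2(\rho+\Lambda+\lambda u).
$$

The second follows from its derivative and the conservation law $(u\rho)'=-u'p_\perp$. With $u=r^2$ and $A=Q/r^2$ we obtain

$$
\begin{gathered}
ds^2=-A\,dt^2+\frac{dr^2}{(\epsilon+\kappa r^2)A}+r^2d\Omega^2,\\
A=\frac{\sqrt{\epsilon+\kappa r^2}}r\left[-2M+\int^r\frac{1-s^2\left(\rho(s)+\Lambda+\lambda s^2\right)}{(\epsilon+\kappa s^2)^{3/2}}\,ds\right].
\end{gathered} \tag{25}
$$

In this limit $\mathcal L$ is arbitrary, with $B=q_m/r^2$ and $\mathcal L_FE=q_e/r^2$. For magnetic fields, (25) integrates the equation of [8]. For Maxwell's Lagrangian it gives Cases 1 and 2 of [5], all of which are limits of our rotating family.

The solutions of [7] lie in the sector $\epsilon=1$, $\kappa=\lambda=q_e=0$. For example, $\mathcal L=F+a_0F^{f_k}$ adds the term $2^{1-f_k}a_0q^{2f_k}r^{2-4f_k}/(4f_k-3)$ to Reissner–Nordström–de Sitter, which is their first model.

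### B. Model 1: $\kappa=0$

Here $x=r$ and $\epsilon=1$, and

$$
\begin{aligned}
Q&=(r^2+a^2)\left[1-\frac\Lambda3r^2-\frac\lambda5r^2(r^2-a^2)\right]-2Mr+q^2,\\
\Delta_\theta&=1+\frac\Lambda3a^2\cos^2\theta-\frac\lambda5a^4\cos^2\theta\,(1+\cos^2\theta).
\end{aligned} \tag{26}
$$

This reduces to Kerr–Newman–de Sitter at $\lambda=0$ and to the charged Harada metric at $a=0$. The constant $\lambda$ enters the angular function as well as the radial one, so deforming only the radial function of Kerr–Newman would miss this solution.

Take $\Lambda=0$, $M>\sqrt{a^2+q^2}$ and small $\lambda>0$. The two simple Kerr–Newman roots persist, and a third appears because $Q\to-\infty$ at large $r$. Descartes' rule excludes further positive roots. As in the static case, the Ricci scalar $R=6\lambda(r^2-a^2\cos^2\theta)$ diverges as $r\to\infty$, beyond the cosmological horizon.

### C. Model 2: $\epsilon=+1$, $\kappa\ne0$

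This branch rotates Cases 2a and 2c of [5]. For $\Lambda=\lambda=0$ we have $\Delta_\theta=1$, $dx=dr/\sqrt{1+\kappa r^2}$ and

$$
Q=r^2+a^2-2Mr\sqrt{1+\kappa r^2}+q^2(1+2\kappa r^2). \tag{27}
$$

In GR this line element describes a Kerr–Newman black hole in an Einstein static universe filled with fluid [13,17]. In CKG the term $-2\kappa p_\tau^2$ of (22) replaces the fluid. If $M$ or $q$ is nonzero, (22) shows that $R$ diverges at the ring $\Sigma=0$.

### D. Model 3: $\epsilon=-1$

Write $\kappa=\ell^{-2}$. On this branch $x$ ranges over $\mathbb R$, and

$$
\Sigma=\ell^2\cosh^2(x/\ell)-a^2\cos^2\theta\ \ge\ \ell^2-a^2>0 ,
$$

so there is no ring. Take $\Lambda=\lambda=0$. Then $\Delta_\theta=1$ and

$$
Q=a^2-\frac{\ell^2}2+\frac{\ell^2}4\left(A_+e^{2x/\ell}+A_-e^{-2x/\ell}\right),\qquad A_\pm=\frac{2q^2}{\ell^2}-1\mp\frac{2M}\ell. \tag{28}
$$

As $x\to\pm\infty$, $g_{tt}\to-A_\pm$. Reflecting $x$ if necessary, we assume $A_+\ge A_-$.

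**Theorem 2.** *Suppose that*

$$
A_+>0,\qquad a^2\max\{2,\,1+A_+\}<\ell^2. \tag{29}
$$

*(i) If $A_-<0$, the solution extends analytically to a black hole spacetime on $\mathbb R^2\times S^2$, with one nondegenerate bifurcate Killing horizon and no inner horizon.*

*(ii) If $A_->0$ and $\sqrt{A_+A_-}>1-2a^2/\ell^2$, the solution is a traversable wormhole on $\mathbb R^2\times S^2$.*

*In both cases the spacetime is globally hyperbolic, and all timelike, null and spacelike geodesics are complete.*

Case (i) includes vacuum solutions, since $q=0$ gives $A_-=-2-A_+$.

*Proof.* Since

$$
w=\frac{\ell^2}2-a^2+\frac{\ell^2}4\left(e^{2x/\ell}+e^{-2x/\ell}\right)
$$

and $2a^2<\ell^2$, we have $Q\le A_+w$. By (29),

$$
Y^2:=w^2-a^2Q\ \ge\ w\left[\ell^2-a^2(1+A_+)\right]>0 .
$$

Thus $Y>0$ is analytic, and $Y/Q\to1/A_\pm$ as $x\to\pm\infty$. We treat (i) in three steps and then turn to (ii).

*Extension.* The function $Q$ increases strictly from $-\infty$ to $+\infty$ and has one simple zero $x_h$. Put $w_h=w(x_h)=Y(x_h)$, $\gamma=Q'(x_h)/(2w_h)$, and

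$$
\zeta(x)=(x-x_h)\exp\int_{x_h}^x\left(\frac{2\gamma Y(s)}{Q(s)}-\frac1{s-x_h}\right)ds .
$$

The integrand is analytic, and $\zeta'=2\gamma Y\zeta/Q>0$. The limits of $Y/Q$ show that $\zeta$ maps $\mathbb R$ onto $\mathbb R$. Following the co-rotating construction of Boyer and Lindquist [18], define for $x>x_h$

$$
U=-\sqrt\zeta\,e^{-\gamma t},\qquad V=\sqrt\zeta\,e^{\gamma t},\qquad \tilde\psi=\psi-\frac{a}{w_h}\,t. \tag{30}
$$

The relation $\zeta(x)=-UV$ defines $x$ analytically on the whole $(U,V)$ plane. With $I=Vp_V-Up_U$, the momenta transform as

$$
p_t=\gamma I-\frac a{w_h}p_\psi,\qquad p_x=\frac{\gamma Y}Q\,(Up_U+Vp_V),\qquad p_{\tilde\psi}=p_\psi .
$$

Using $(Up_U+Vp_V)^2=I^2-4\zeta p_Up_V$, we find

$$
\mathcal H_1=-\frac{4\gamma^2Y^2\zeta}Q\,p_Up_V+\frac{\gamma^2Y^2I^2-\left[\gamma wI+a(1-w/w_h)p_\psi\right]^2}Q. \tag{31}
$$

The ratio $\zeta/Q$ is analytic and positive, and the second numerator vanishes at $x_h$. So the inverse metric is analytic on $\mathbb R^2\times S^2$.

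On $U=0$, the momentum $p_U$ occurs only in the first term of (31), and the form restricted to $p_U=p_V=0$ is positive definite on the sphere. The inverse metric is therefore nondegenerate there, and likewise on $V=0$. The field (4) also extends, because $dx\wedge dt$ and $(w-w_h)\,dt$ are analytic in $(U,V)$. The field equations hold everywhere by analyticity.

*Causality.* From (31) and $\mathcal H_2$,

$$
\begin{gathered}
\Sigma g^{UU}=-\gamma^2a^2U^2\cos^2\theta,\qquad \Sigma g^{VV}=-\gamma^2a^2V^2\cos^2\theta,\\
\Sigma g^{UV}=-\frac{\gamma^2\zeta}Q\left(Y^2+w^2-a^2Q\sin^2\theta\right).
\end{gathered} \tag{32}
$$

The last expression is negative, because $w^2-a^2Q\sin^2\theta\ge\min\{w^2,Y^2\}>0$. Hence $dU$ and $dV$ are causal and lie in the same cone, and $d(U+V)$ is timelike. Orient time so that $U+V$ increases. Then both $U$ and $V$ are nondecreasing along future-directed causal curves. In particular, no signal from $U\ge0$ reaches the exterior $U<0<V$.

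Suppose $U+V$ is bounded above on a future-directed causal curve starting at a given point. By monotonicity the curve stays in a compact set. There its length in an auxiliary Riemannian metric is at most a constant times the increase of $U+V$, so it has a future endpoint. The same holds towards the past. Every inextendible causal curve therefore meets each level set of $U+V$ exactly once, and the spacetime is globally hyperbolic.

*Completeness.* By (7), every geodesic obeys

$$
\Sigma^2\dot x^2=(wp_t+ap_\psi)^2+Q\,(u\mathcal H-\mathcal K). \tag{33}
$$

This identity and the conservation laws extend to the horizon by continuity. The right side of (33) is at most a constant times $u^2$, while $\Sigma\ge u/2$. So $\dot x$ is bounded.

Consider a finite interval of affine parameter. On it $x$ is bounded, and hence so is $UV$. The quantities $p_t$, $p_\psi$ and $I$ are constant. Since $\mathcal H_2=v\mathcal H+\mathcal K$ is bounded, the angular momenta stay in a compact subset of $T^*S^2$. Since $\mathcal H_1=u\mathcal H-\mathcal K$ is bounded, (31) bounds $p_Up_V$.

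Now $\mathcal H$ depends on $(U,V,p_U,p_V)$ only through $UV$, $p_Up_V$ and $I$, and it does so analytically. Hamilton's equations for these four variables are thus linear, with coefficients given by derivatives of $\mathcal H$ evaluated on a compact set. By Grönwall's inequality the four variables remain bounded. The geodesic stays in a compact subset of the cotangent bundle and can be continued. This proves (i).

*The wormhole.* In case (ii),

$$
\min Q=a^2-\frac{\ell^2}2+\frac{\ell^2}2\sqrt{A_+A_-}>0,
$$

so (23) is regular for all $(t,x)\in\mathbb R^2$. The function $x_*=\int Y\,dx/Q$ maps $\mathbb R$ onto $\mathbb R$. For $U=t-x_*$ and $V=t+x_*$,

$$
\Sigma g^{UU}=\Sigma g^{VV}=-a^2\cos^2\theta,\qquad \Sigma g^{UV}=-\frac{Y^2+w^2-a^2Q\sin^2\theta}Q<0,
$$

and the causality argument applies unchanged. On a finite affine interval, (33) bounds $x$, and (7) then bounds all momenta and hence $\dot t$. This gives completeness. Finally, null geodesics with $\mathcal K=0$ have $\dot x=\pm p_t$ and pass from one end to the other. ∎

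The spin of these black holes is not a coordinate effect. On the horizon $g_{tt}=a^2\sin^2\theta/\Sigma$, so there is an ergoregion, and the scalar $R=6g_{tt}/\ell^2$ varies with latitude. There is also no conflict with Penrose's theorem. Along the null directions with $\mathcal K=0$, Eq. (8) gives $R^{\mu\nu}p_\mu p_\nu=-2p_t^2/\ell^2<0$, although the matter satisfies the null energy condition.

## IV. Shadow

The electrodynamics of the rotating solutions is linear, so light follows null geodesics of (23) and no effective metric is needed. Set $\mathcal H=0$, $p_t=-1$ and $p_\psi=L$. Equation (33) holds for the whole family and becomes

$$
\Sigma^2\dot x^2=(w-aL)^2-Q\mathcal K .
$$

Spherical photon orbits are double zeros $x_p$ of the right side, which gives

$$
aL=\left[w-\frac{2Qu'}{Q'}\right]_{x_p},\qquad \mathcal K=\left[\frac{4Qu'^2}{Q'^2}\right]_{x_p}. \tag{34}
$$

As in [19], place an observer at $(x_O,\theta_O)$, at rest in the orthonormal frame of (23). Let $\vartheta$ be the angle of a ray from the radial direction, and let $\varphi$ be its azimuth on the sky. Taking ratios of the frame components of the momentum gives

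$$
\sin\vartheta=\frac{\sqrt{Q(x_O)\,\mathcal K}}{|w(x_O)-aL|},\qquad
\sin\varphi=\frac{L-\epsilon a\sin^2\theta_O}{\sin\theta_O\sqrt{\Delta_\theta(\theta_O)\,\mathcal K}}. \tag{35}
$$

Equations (34) and (35) parametrize the critical curve for all three models, as $x_p$ runs over the values for which $|\sin\varphi|\le1$.

On the axis $L=0$, and the shadow is a disk. A ray traced backwards and inwards reaches the horizon exactly when $\mathcal K<w^2/Q$ all along the way. If $Q/w^2$ attains its maximum between the horizon and the observer at an interior point $x_p$, the shadow radius is

$$
r_s:=\sqrt{w(x_O)}\,\sin\vartheta=\frac{w(x_p)}{\sqrt{Q(x_p)}}\sqrt{\frac{Q(x_O)}{w(x_O)}}. \tag{36}
$$

At $a=0$ this is the formula $r_s=r_p\sqrt{A(r_O)/A(r_p)}$ used in [7].

For Model 1, the condition $(Q/w^2)'=0$ reads

$$
r(r^2+a^2)\left[1+\frac\Lambda3a^2+\frac\lambda5\left(r^4+2a^2r^2-a^4\right)\right]-3Mr^2+Ma^2+2q^2r=0. \tag{37}
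$$

Unlike $\Lambda$, the constant $\lambda$ moves the photon sphere even at zero spin. That shift is of relative order $\lambda M^4$, whereas the observer's factor in (36) changes at order $\lambda r_O^4$.

As a rough estimate only, take $a=q=\Lambda=0$ and $r_O\gg M$, so that $r_s\simeq3\sqrt3\,M\sqrt{1-\lambda r_O^4/5}$. The $2\sigma$ window $4.21\lesssim r_s/M\lesssim5.56$ adopted for Sgr A* in [7] then corresponds to $-0.7\lesssim\lambda r_O^4\lesssim1.7$.

For the black holes of Model 3, $Q/w^2$ vanishes at the horizon and at infinity, so it has a maximum in between. The shadow radius tends to the finite value $w(x_p)\sqrt{A_+/Q(x_p)}$ for a distant observer.

## V. Conclusion

We have integrated CKG coupled to $\mathcal L(F)$ electrodynamics in Carter's class. By (13) and (19), a solution is determined by a quadratic and a cubic polynomial, together with the constants $M$, $N$ and the charges. In GR the two polynomials are linear and quadratic. The new leading coefficients are $\kappa$ and $\lambda$, and both are compatible with rotation.

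The static black holes of [7] are recovered from the zero-spin limit of the reduced equations. Those solutions are singular, whereas Model 3 gives rotating black holes that are geodesically complete and have no Cauchy horizon, without exotic matter.

The classification covers the metric (3) with an aligned field. It does not exclude rotating versions of the nonlinear models of [7] outside that class. The complete black holes are not asymptotically flat, and we have not studied their stability.

## Appendix: The Ricci tensor

Write (3) as a metric $h$ on the $(x,y)$ plane plus a matrix $G$ on the $(\tau,\sigma)$ fibers. Then $W=\sqrt{|\det G|}=\sqrt{PQ}$ and $\sqrt{-g}=\Sigma$. Put $J_a=G^{-1}\partial_aG$, and let $K_h$ be the Gaussian curvature of $h$. The mixed base–fiber components of the Ricci tensor vanish, and the standard reduction formulas give

$$
R^i{}_j=-\frac1{2\Sigma}\left[\partial_x(QJ_x)+\partial_y(PJ_y)\right]^i{}_j,\qquad
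R_{ab}=K_hh_{ab}-\nabla_a\nabla_b\ln W-\tfrac14{\rm tr}(J_aJ_b).
$$

The basis dual to $(\eta^0,\eta^3)$ is $X_0=(u\partial_\tau-\partial_\sigma)/\Sigma$ and $X_3=(v\partial_\tau+\partial_\sigma)/\Sigma$. In this basis $\partial_a\eta^A=(C_a)^A{}_B\,\eta^B$, with

$$
C_x=\alpha\begin{pmatrix}0&0\\-1&1\end{pmatrix},\qquad C_y=\beta\begin{pmatrix}1&-1\\0&0\end{pmatrix},
$$

and

$$
J_x=\begin{pmatrix}Q'/Q-\alpha&\alpha P/Q\\-\alpha&\alpha\end{pmatrix},\qquad
J_y=\begin{pmatrix}\beta&-\beta\\ \beta Q/P&P'/P-\beta\end{pmatrix}.
$$

The derivative of an endomorphism with matrix $J$ has matrix $\partial_aJ+[J,C_a]$. Using $\alpha_x+\alpha^2=u''/\Sigma$ and $\beta_y+\beta^2=v''/\Sigma$, we obtain

$$
-2\Sigma R^A{}_B=\begin{pmatrix}Q''-Z&P(u''-v'')/\Sigma\\-Q(u''-v'')/\Sigma&P''+Z\end{pmatrix},\qquad
Z=(\alpha Q)_x-(\beta P)_y+\alpha^2P-\beta^2Q .
$$

On the base,

$$
\begin{aligned}
-2\Sigma K_h&=Q\alpha_x+P\beta_y+\tfrac12(\alpha Q'+\beta P'),\\
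Q\,\nabla_x\nabla_x\ln W&=\tfrac12Q''-\frac{Q'^2}{4Q}-\tfrac14(\alpha Q'-\beta P'),\\
{\rm tr}\,J_x^2&=(Q'/Q-\alpha)^2+\alpha^2-2\alpha^2P/Q,\\
-4\,\nabla_x\nabla_y\ln W&=\beta Q'/Q+\alpha P'/P={\rm tr}(J_xJ_y).
\end{aligned}
$$

Hence $R_{xy}=0$ and $R^x{}_x=\mathcal R_1$, as given in (10). By symmetry $R^y{}_y=\mathcal R_2$. Comparison with the fiber block yields

$$
R^0{}_0=\mathcal R_1+\frac{2\mu_1Q}\Sigma,\qquad R^3{}_3=\mathcal R_2-\frac{2\mu_2P}\Sigma,\qquad R^0{}_3=-\frac{(\mu_1+\mu_2)P}\Sigma .
$$

After raising an index, the part not proportional to $\mathcal R_1$ or $\mathcal R_2$ is the symmetric product $-2(X_0+X_3)(\mu_1X_0+\mu_2X_3)$. Since $X_0+X_3=\partial_\tau$, this proves (8).
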